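\documentclass{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Lax pairs of arbitrary rank]{Lax pairs of arbitrary rank as reductions of the discrete Schwarzian KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the passage from a periodic reduction of the non-autonomous discrete Schwarzian Korteweg-de Vries equation to a Lax pair can be reversed in every rank, if the dependent variable takes values in a quadric. Every regular $q$-difference Lax pair of rank $r$, of any spectral type and along any trajectory, is obtained from a twisted periodic reduction in a quadric of dimension $2r-2$. For very general pairs with simple zeros and poles the reduction is explicit and its periods are the least possible. In the autonomous case we prove that no quadric of fixed dimension suffices, and that the scalar equation fails in rank three.
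\end{abstract}

\maketitle

Many integrable ordinary difference equations arise by imposing a periodicity on an integrable partial difference equation. When the lattice parameters vary, the reduced equations are of Painlev\'e type, and the product of the lattice Lax matrices along a staircase provides an associated linear problem \cite{OKQ}. It is natural to ask which linear problems can be reached in this way.

We study this question for the non-autonomous discrete Schwarzian Korteweg-de Vries equation (dSKdV),
\begin{multline}\label{dS}
\alpha_l(w_{l,m}-w_{l,m+1})(w_{l+1,m}-w_{l+1,m+1})\\
=\beta_m(w_{l,m}-w_{l+1,m})(w_{l,m+1}-w_{l+1,m+1}),
\end{multline}
where the $\alpha_l$ and $\beta_m$ are non-zero and $\alpha_l\neq\beta_m$ for all $l,m$. The equation prescribes a cross-ratio, so it makes sense on any smooth conic. Let $V$ be a complex vector space of dimension $d+2\geq3$ with a non-degenerate symmetric form, and let $\Q$ be the $d$-dimensional quadric of null lines in $V$. A map $w:\Z^2\to\Q$ is a \emph{solution} if its four values on each square are distinct points of a smooth plane section of $\Q$ and satisfy \eqref{dS} on that conic. For $d=1$ this is the scalar equation. In general it is the equation of discrete isothermic nets \cite{BP,BDPP}. Following \cite{OKQ,OKHQ}, we impose
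\begin{equation}\label{per}
w_{l+s_1,m+s_2}=Tw_{l,m},\qquad \alpha_{l+s_1}=q\alpha_l,\qquad \beta_{m+s_2}=q\beta_m,
\end{equation}
with $s_1,s_2>0$, $q\in\C^*$ and a constant twist $T\in\mathrm{O}(V)$.

The linear problems we consider are
\begin{equation}\label{lax}
Y_k(qx)=A_k(x)Y_k(x),\qquad Y_{k+1}(x)=B_k(x)Y_k(x),\qquad k\in\Z,
\end{equation}
where $A_k=C_kB_k$ and the compatibility condition is the refactorization
\begin{equation}\label{refac}
B_k(qx)C_k(x)=C_{k+1}(x)B_{k+1}(x).
\end{equation}
A sequence of rational $r\times r$ matrices $(B_k,C_k)$ satisfying \eqref{refac} is a \emph{regular pair of rank $r$} if $B_k(0)=I$ and there are finite sets $S_1,S_2\subset\C^*$, with $q^{\Z}S_1\cap S_2=\emptyset$, such that $C_k$ is holomorphic and invertible on $\PP^1\setminus S_1$ and $B_k$ is so on $\PP^1\setminus q^{-k}S_2$. Up to scalar factors, these are the connection preserving deformations \cite{JS,Bor} that move one group of singular points against another and fix the exponents at $0$ and $\infty$. We make no assumption on multiplicities, semisimplicity or irreducibility. The degree of a rational matrix always means its McMillan degree, which counts its poles with multiplicity.

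Our aim is to prove that all regular pairs come from \eqref{dS}. To compare a pair of rank $r$ with an orthogonal one, let $V$ be the sum of the spaces of columns $p$ and rows $\varphi$ of length $r$, and put
\begin{equation}\label{hat}
\ip{p+\varphi}{p'+\varphi'}=\varphi p'+\varphi'p,\qquad \widehat G(p+\varphi)=Gp+\varphi G^{-1}.
\end{equation}
Then $\widehat G\in\mathrm{O}(V)$, and $G$ is a diagonal block of $\widehat G$.

\begin{theorem}\label{main}
\textup{(a)} The staircase products \eqref{prods} of a solution of \eqref{dS} and \eqref{per} with even periods form a regular pair with values in $\mathrm{O}(V)$. Conversely, let $(B_k,C_k)$ be any such pair, with $C_0$ and $B_0$ of degrees $N_1,N_2>0$. There is a solution with $(s_1,s_2)=(2N_1,2N_2)$ and $T=C_0(0)^{-1}$ whose staircase products are $B_k$ and $C_k$ for every $k$.

\textup{(b)} Let $(B_k,C_k)$ be a regular pair of rank $r\geq2$, with $C_0$ and $B_0$ of degrees $\mu_1,\mu_2>0$. There is a solution in the quadric of dimension $2r-2$, with $(s_1,s_2)=(4\mu_1,4\mu_2)$, whose staircase products are $\widehat B_k$ and $\widehat C_k$ for every $k$.

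In both cases $\alpha_l$ and $\beta_m$ can be chosen to depend only on $q$ and on the positions and multiplicities of the zeros and poles of $B_0$ and $C_0$.
\end{theorem}

Thus a single reduction accounts for all trajectories with a given spectral type and a given $A_0(0)$. We also show that the periods can be halved for very general pairs with simple zeros and poles (Theorem \ref{simple}), and that the dimension of the quadric must grow with the rank (Theorem \ref{nogo}).

The earlier reductions of dSKdV concern rank two. Ormerod, van der Kamp and Quispel \cite{OKQ} obtained the $q$-Painlev\'e equation with $E_6^{(1)}$ symmetry from the $(4,2)$-reduction. Twists were added in \cite{OKHQ}, and Ormerod and Rains \cite{OR} obtained Sakai's $q$-Garnier system \cite{Sak} and its specializations. In higher rank, the systems of Kajiwara, Noumi and Yamada \cite{KNY} and the lattice Gel'fand-Dikii systems \cite{Dol} lead to linear problems that are products of cyclic bidiagonal matrices. There the lattice equation changes with the rank, and the evolution is defined for generic data. Here the equation on every square is \eqref{dS}, and every trajectory is covered. Orthogonal rational loops were factorized into simple factors, one loop at a time, in \cite{DFG}. Our difficulty is to find factorizations that fill the whole lattice periodically without meeting a singularity. For this we use the vector bundle approach of Arinkin and Borodin \cite{AB}, Kneser's neighbours \cite{Kne} and a parity argument of Mumford \cite{Mum}.

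In \S1 we extend the method of \cite{OKQ} to quadrics. In \S2 we treat pairs with simple zeros and poles by explicit formulas. Theorem \ref{main} is proved in \S3, and \S4 gives the obstruction in bounded dimension.

\section{The method}

\subsection{The Lax pair of the lattice equation}

We use the same letter for a null line and a vector spanning it. For non-orthogonal $u,v\in\Q$, let $\Gamma_u^v(\lambda)\in\mathrm{O}(V)$ act as $\lambda$ on $v$, as $\lambda^{-1}$ on $u$, and as the identity on $\{u,v\}^\perp$. The Lax matrices are
\begin{equation}\label{LM}
L_{l,m}(x)=\Gamma_{w_{l,m}}^{w_{l+1,m}}(1-\alpha_lx),\qquad
M_{l,m}(x)=\Gamma_{w_{l,m}}^{w_{l,m+1}}(1-\beta_mx).
\end{equation}
They and the following lemma are known from the theory of isothermic nets \cite{BHRS,BDPP}. We include the proof because we need its precise non-degeneracy conditions. Write $w,w_1,w_2,w_{12}$ for the values at $(l,m)$, $(l+1,m)$, $(l,m+1)$, $(l+1,m+1)$, and drop the subscripts from $\alpha_l$, $\beta_m$, $L_{l,m}$ and $M_{l,m}$.

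\begin{lemma}\label{quad}
\textup{(a)} If $w,w_1,w_2$ are pairwise non-orthogonal, then \eqref{dS} has the unique solution
\begin{equation}\label{three}
w_{12}=\Gamma_{w_2}^{w_1}(\alpha/\beta)w=L(1/\beta)w_2=M(1/\alpha)w_1,
\end{equation}
and
\begin{equation}\label{flat}
M_{l+1,m}L=L_{l,m+1}M=\Gamma_{w_2}^{w_1}\Big(\frac{1-\alpha x}{1-\beta x}\Big).
\end{equation}

\textup{(b)} Suppose $w$ is orthogonal to neither $w_1$ nor $w_2$. Then \eqref{dS} holds if $w_{12}=L(1/\beta)w_2$ and $\ip{w_{12}}{w_1}\neq0$, or if $w_{12}=M(1/\alpha)w_1$ and $\ip{w_{12}}{w_2}\neq0$. It also holds if the four Lax matrices are defined and $M_{l+1,m}L=L_{l,m+1}M$.
\end{lemma}

\begin{proof}
(a) The three lines span a non-degenerate subspace $W$, so they lie on a unique smooth conic, whose distinct points are non-orthogonal. All the matrices involved are the identity on $W^\perp$ and restrict to $\mathrm{SO}(W)$, which acts faithfully on the conic. In a coordinate $\zeta$ on the conic with $v=\infty$, the matrix $\Gamma_u^v(\lambda)$ acts by $\zeta\mapsto u+\lambda(\zeta-u)$. Take $w_1=\infty$ and $w_2=0$. Then \eqref{dS} reads $\beta w_{12}=\alpha w$, and
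\[
L:\zeta\mapsto(1-\alpha x)\zeta+\alpha xw,\qquad
M_{l+1,m}:\zeta\mapsto\frac{\zeta-\beta xw_{12}}{1-\beta x}.
\]
Hence $L(1/\beta)w_2=w_{12}$, and $M_{l+1,m}L$ multiplies $\zeta$ by $(1-\alpha x)/(1-\beta x)$. The remaining identities follow on exchanging $(w_1,\alpha)$ with $(w_2,\beta)$.

(b) The matrix $L(1/\beta)$ is orthogonal and fixes the line $w_1$. In the first case this gives $\ip{w_2}{w_1}\neq0$, so (a) applies. The second case is symmetric. In the third, the residues of the two sides at $x=1/\beta$ have kernels $(L(1/\beta)^{-1}w_{12})^\perp$ and $w_2^\perp$, which returns us to the first case.
\end{proof}

\subsection{Nonautonomous reductions}\label{nonaut}

Given a solution satisfying \eqref{per}, define the staircase products
\begin{equation}\label{prods}
B_k=M_{0,(k+1)s_2-1}\cdots M_{0,ks_2},\qquad
C_k=T^{-1}L_{s_1-1,(k+1)s_2}\cdots L_{0,(k+1)s_2}.
\end{equation}
Translation by $(s_1,s_2)$ sends $L(x)$ to $TL(qx)T^{-1}$, and similarly for $M$. The two paths around the rectangle with corners $(0,(k+1)s_2)$ and $(s_1,(k+2)s_2)$ therefore give
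\[
TB_k(qx)T^{-1}\cdot TC_k(x)=TC_{k+1}(x)B_{k+1}(x),
\]
which is \eqref{refac}. We have $B_k(0)=I$, and the finite singular points are as required, with $S_1=\{1/\alpha_l:0\leq l<s_1\}$ and $S_2=\{1/\beta_m:0\leq m<s_2\}$.

It remains to examine $x=\infty$. For $c\in\PP^1$, let $O_c$ be the ring of rational functions regular at $c$, let $z$ be a local parameter, and put
\[
\OO_c=V\otimes O_c,\qquad
\OO_c[v]=\{s\in\OO_c:\ip{s(c)}{v}=0\}+O_c\,z^{-1}v\qquad(v\in\Q).
\]
If $\ip uv\neq0$, then $\OO_c[v]$ is spanned by $z^{-1}v$, $zu$ and $\{u,v\}^\perp$. Hence $\Gamma=\Gamma_u^v(1-\alpha x)$ satisfies
\begin{equation}\label{maps}
\Gamma\,\OO_{1/\alpha}[v]=\OO_{1/\alpha},\qquad
\Gamma\,\OO_\infty[u]=\OO_\infty,\qquad
\Gamma\,\OO_\infty=\OO_\infty[v].
\end{equation}
By the last two relations, the product of the Lax matrices on two consecutive edges preserves $\OO_\infty$. So \eqref{prods} is a regular pair when $s_1$ and $s_2$ are even. This proves the first assertion of Theorem \ref{main}.

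\section{A simple example}

An elementary divisor with parameters $(a,\bar a)$ is an $r\times r$ matrix
\[
G(x)=I+\Big(\frac{1-ax}{1-\bar ax}-1\Big)\frac{p\varphi}{\varphi p},
\]
where $p$ is a column, $\varphi$ is a row and $\varphi p\neq0$. The bar does not denote conjugation. Generic rational matrices with simple zeros and poles are products of such factors and a constant \cite{Dzh}. In the notation \eqref{hat},
\begin{equation}\label{Ghat}
\widehat G(x)=\Gamma_\varphi^p\Big(\frac{1-ax}{1-\bar ax}\Big),
\end{equation}
which is the right side of \eqref{flat}. Each elementary divisor should therefore account for two edges of the lattice. ``Very general'' will mean outside a countable union of proper subvarieties.

\begin{theorem}\label{simple}
Let $r\geq2$, and let $\Theta C_0$ and $B_0$ be products of $\mu_1$ and $\mu_2$ elementary divisors, where $\Theta$ is constant and all the parameters lie in distinct $q$-orbits. For very general factors and $\Theta$, and after multiplying the $C_k$ by a constant, the conclusion of Theorem \ref{main}\textup{(b)} holds with $(s_1,s_2)=(2\mu_1,2\mu_2)$. Neither period can be smaller.
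\end{theorem}

\begin{proof}
Place the factors of $B_0$ on $\mu_2$ vertical edges of a lattice with coordinates $(i,j)$, starting at the origin. Follow them by the factors of $\Theta C_0$ on $\mu_1$ horizontal edges. Extend this staircase so that translation by $(\mu_1,\mu_2)$ sends $G(x)$ to $\Theta G(qx)\Theta^{-1}$. Call the horizontal parameters $(a_i,\bar a_i)$ and the vertical ones $(b_j,\bar b_j)$.

The relation $D'G=G'D$, in which $G,G'$ have the same parameters and so do $D,D'$, defines a birational map between the pairs $(G,D')$ and $(G',D)$ \cite{GV,Dzh}. We use it to fill in the lattice, with $G,G'$ on the bottom and top of a square and $D,D'$ on its left and right. As in \S\ref{nonaut}, products of these factors give the regular pair with initial value $(B_0,C_0)$. Let $p,p'$ be the columns of $G,G'$, and let $\psi,\psi'$ be the rows of $D,D'$. Comparing kernels at $1/a_i$ and residues at $1/\bar b_j$ gives
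\begin{equation}\label{exch}
p'=D(1/a_i)p,\qquad \psi'=\psi\,G(1/\bar b_j)^{-1}.
\end{equation}

Rescale $C_0$ so that two distinct eigenvalues of $A_0(\infty)$ have product $1$. There are then a non-zero column $e$ and row $f$ with
\begin{equation}\label{ef}
A_0(\infty)e=\kappa e,\qquad fA_0(\infty)=\kappa^{-1}f,\qquad fe=0.
\end{equation}
Attach the null vector $e+f$ to the origin, and transport it to all vertices by the matrices $\widehat G(\infty)$ and $\widehat D(\infty)$. By \eqref{ef}, translation by $(\mu_1,\mu_2)$ acts on it by $\kappa\widehat\Theta$.

We require that on every edge the vectors $e$, $f$ at the initial vertex pair non-trivially with the row and the column of the factor, and that $\psi p\neq0$ on every square. To see that this holds for very general data, take as coordinates the factors on a staircase together with $(A_0(\infty),e,f,\kappa)$ subject to \eqref{ef}. These determine $\Theta$ and form an irreducible variety. Exchanging two factors and moving the base point along the staircase are birational operations, and every edge and square is reached by finitely many of them. On the first edge of a staircase, the two pairings do not vanish identically. By \eqref{exch}, $\psi p$ is a non-zero multiple of $\psi'p$, which does not vanish identically either. So we exclude only countably many proper subvarieties.

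With $e+f$ taken at the vertex $(i,j)$, and $p$, $\psi$ on the edges leaving it, set
\begin{gather*}
w_{2i,2j}=e+f,\qquad w_{2i+1,2j}=p,\qquad w_{2i,2j+1}=\psi,\\
w_{2i+1,2j+1}=\Gamma_\psi^p(a_i/\bar b_j)(e+f),\\
(\alpha_{2i},\alpha_{2i+1})=(a_i,\bar a_i),\qquad(\beta_{2j},\beta_{2j+1})=(\bar b_j,b_j).
\end{gather*}
This satisfies \eqref{per} with $T=\widehat\Theta$. Lemma \ref{quad}(a), applied to $e+f$ and the column and row of one factor, gives with \eqref{Ghat}
\begin{equation}\label{two}
L_{2i+1,2j}L_{2i,2j}=\widehat G,\qquad M_{2i,2j+1}M_{2i,2j}=\widehat D.
\end{equation}

We check \eqref{dS} on the four small squares, taking $i=j=0$. It holds on the lower left square by definition, so \eqref{three} gives $w_{1,1}=M_{0,0}(1/a_0)p=L_{0,0}(1/\bar b_0)\psi$. By \eqref{exch} and \eqref{two},
\[
M_{0,1}(1/a_0)w_{1,1}=p'=w_{1,2},\qquad L_{1,0}(1/\bar b_0)w_{1,1}=\psi'=w_{2,1}.
\]
Lemma \ref{quad}(b) now gives \eqref{dS} on the upper left and lower right squares. Since \eqref{flat} holds on these three squares and $\widehat D'\widehat G=\widehat G'\widehat D$, the Lax matrices are also compatible on the fourth, and Lemma \ref{quad}(b) applies again.

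By \eqref{two} the staircase products are $\widehat B_k$ and $\widehat C_k$. These have $2\mu_2$ and $2\mu_1$ singular points, while each matrix \eqref{LM} has only one in $\C^*$. Hence the periods are minimal.
\end{proof}

\section{Reductions of dSKdV for arbitrary pairs}

For a special spectral type or a special trajectory, the pairings used in \S2 may vanish. We will measure this failure by an integer, and remove it by inserting extra edges whose contributions to the staircase products cancel.

\subsection{Neighbours}

A \emph{module at $c$} will mean a free $O_c$-submodule of $V\otimes\C(x)$ of rank $d+2$ that equals its dual. The standard one is $\OO_c$. The \emph{distance} between two modules $\Lambda,\Lambda'$ is the length of $\Lambda/(\Lambda\cap\Lambda')$. It is symmetric, because self-dual modules have the same determinant, and it satisfies the triangle inequality. Modules at distance one are \emph{neighbours}.

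A null line in the fibre $\Lambda/z\Lambda$ has a representative $u\in\Lambda$ with $\ip uu\in z^2O_c$. Put
\[
\Lambda[u]=\{s\in\Lambda:\ip su\in zO_c\}+O_c\,z^{-1}u.
\]
The form takes values in $O_c$ on $\Lambda[u]$, and $\Lambda[u]$ has the same determinant as $\Lambda$. It is therefore a module, and a neighbour of $\Lambda$. Another admissible representative differs from a unit multiple of $u$ by $zs$ with $\ip su\in zO_c$, so $\Lambda[u]$ depends only on the null line.

\begin{lemma}\label{chain}
Every neighbour of $\Lambda$ has the form $\Lambda[u]$. Two modules at distance $N$ are joined by $N$ steps between neighbours.
\end{lemma}

\begin{proof}
Suppose $\Lambda'\neq\Lambda$. Let $n\geq1$ be least with $z^n\Lambda'\subset\Lambda$, and choose $v\in\Lambda'$ with $u=z^nv\notin z\Lambda$. Then $\ip uu\in z^2O_c$, and $\ip su\in zO_c$ for all $s\in\Lambda'$. So $\Lambda[u]\cap\Lambda'$ contains $\Lambda\cap\Lambda'$. It also contains $z^{n-1}v$, which is not in $\Lambda$. Hence $\Lambda[u]$ is closer to $\Lambda'$ than $\Lambda$ is, and both claims follow.
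\end{proof}

A \emph{bundle} $E$ is a choice of a module $E_c$ at each $c\in\PP^1$, standard at $0$ and at all but finitely many points. The standard bundle is $\OO$. A section of $E$ is a rational vector lying in every $E_c$. Let $\delta(E)$ be the dimension of the space of sections that vanish at $x=0$.

By the Birkhoff-Grothendieck theorem, $E$ is a sum of line bundles of degrees $n_i$, with $\sum n_i=0$ by self-duality, and $\delta(E)=\sum\max(n_i,0)$. So $E$ is trivial exactly when $\delta(E)=0$. In that case the form is constant on sections and evaluation at $0$ is an isometry onto $V$. There is then a unique rational orthogonal matrix $g$ with
\begin{equation}\label{frame}
gE=\OO,\qquad g(0)=I.
\end{equation}

\begin{lemma}\label{parity}
Let $E'$ be obtained from $E$ by replacing $E_c$ with $E_c[u]$, where $c\neq0$. Then $\delta(E')=\delta(E)\pm1$. If $\delta(E)>0$, the sign is negative for all $u$ outside a hyperplane section of the quadric in the fibre at $c$.
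\end{lemma}

\begin{proof}
Let $E^-=E\cap E'$ and $E^+=E+E'$, and define $\delta$ for these in the same way. They are dual to each other and have degrees $-1$ and $1$. The Riemann-Roch theorem and Serre duality give $\delta(E^+)=\delta(E^-)+1$.

Let $s$ be a section of $E^+$ that vanishes at $0$ and is not a section of $E^-$. Near $c$ write $s=s_0+tz^{-1}u$, with $s_0\in E_c$ and $t\in O_c$. The function $\ip ss$ has a double zero at $0$ and at most one simple pole, so it vanishes. The coefficient of its pole is the value of $2t\ip{s_0}{u}$ at $c$. Hence $s$ is a section of $E$ or of $E'$, and not of both. It follows that one of $\delta(E)$, $\delta(E')$ equals $\delta(E^-)$ and the other exceeds it by one.

The larger one is $\delta(E)$ if some section of $E$ vanishing at $0$ has a value at $c$ that is not orthogonal to $u$. If $\delta(E)>0$, a summand of positive degree supplies a section that vanishes at $0$ and not at $c$.
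\end{proof}

\subsection{Orthogonal pairs}\label{orth}

We now prove the converse in Theorem \ref{main}(a). We construct a trivial bundle at each vertex of $\Z^2$, and then read the solution from these bundles.

\subsubsection*{The corners}
Let $H_0=I$ and $H_{k+1}=B_kH_k$, and define
\[
(\Phi s)(x)=A_0(x)^{-1}s(qx).
\]
The map $\Phi$ takes modules at $qc$ to modules at $c$. It preserves distances and triviality, and it takes $\OO_{qc}$ to $\OO_c$ for $c\notin S_1\cup S_2$. The bundles $F_{j,k}=\Phi^jH_{k-j}^{-1}\OO$ are trivial and satisfy $F_{j+1,k+1}=\Phi F_{j,k}$. From \eqref{refac} we have $H_k(qx)A_0(x)=A_k(x)H_k(x)$, so
\begin{equation}\label{corners}
F_{0,k}=H_k^{-1}\OO,\qquad F_{1,k+1}=(C_kH_{k+1})^{-1}\OO.
\end{equation}

Applying powers of $\Phi$ to \eqref{corners}, we see that $F_{j,k}$ and $F_{j+1,k}$ differ only over $q^{-j}S_1$, while $F_{j,k}$ and $F_{j,k+1}$ differ only over $q^{-k}S_2$. In particular $F_{j,k}$ is independent of $k$ over $q^\Z S_1$ and independent of $j$ over $q^\Z S_2$. The total distances in the two directions are therefore those from $F_{0,1}$ to $F_{1,1}$ and from $F_{0,0}$ to $F_{0,1}$, namely $N_1$ and $N_2$. Both are even, by Lemmas \ref{chain} and \ref{parity}.

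\subsubsection*{The paths}
Choose auxiliary points $c_1,\dots,c_{N_1/2}$ and $c'_1,\dots,c'_{N_2/2}$ of $\C^*$ in distinct $q$-orbits that avoid $S_1\cup S_2$. Attach to them null lines $u_i$ and $u_i'$ of $V$, to be specified below. Let $\Sigma_1$ be the union of the orbits of $S_1$ and the $c_i$, and let $\Sigma_2$ be the union of those of $S_2$ and the $c_i'$.

Define families of modules $P_0,\dots,P_{2N_1}$ over $\Sigma_1$. Start from the restriction of $F_{0,0}$, and change one module to a neighbour at each step:
\begin{enumerate}
\item in the first $N_1/2$ steps, replace $\OO_{c_i}$ by $\OO_{c_i}[u_i]$;
\item in the next $N_1$ steps, pass from $F_{0,0}$ to $F_{1,0}$ over $S_1$, using Lemma \ref{chain};
\item in the last $N_1/2$ steps, restore the standard modules at the $c_i$.
\end{enumerate}
Over $\Sigma_1$ we have $F_{1,0}=F_{1,1}=\Phi F_{0,0}$. With $s_1=2N_1$, we may therefore extend the sequence to all $l$ by $P_{l+s_1}=\Phi P_l$. Let $1/\alpha_l$ be the point at which $P_l$ and $P_{l+1}$ differ. Then $\alpha_{l+s_1}=q\alpha_l$.

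In the same way, using the $c_i'$ and a chain from $F_{0,0}$ to $F_{0,1}$, define $P_m'$ over $\Sigma_2$ and $\beta_m$, with $s_2=2N_2$. Since $\Sigma_1$ and $\Sigma_2$ are disjoint, $\alpha_l\neq\beta_m$. These parameters use only the auxiliary points and the local distances, as the last assertion of the theorem requires.

The orthogonal matrix $A_0(\infty)$ has a null eigenvector $u_\infty$. Indeed, an eigenvector is null if its eigenvalue is not $\pm1$ or if it belongs to a non-trivial Jordan block, and in the remaining case some eigenspace has dimension at least two. Let $\Lambda^n$ be $\OO_\infty$ for even $n$ and $\OO_\infty[u_\infty]$ for odd $n$. Both are preserved by $\Phi$.

Let $E_{l,m}$ be the bundle equal to $P_l$ over $\Sigma_1$, to $P_m'$ over $\Sigma_2$ and to $\Lambda^{l+m}$ at $\infty$, and standard elsewhere. As the periods are even,
\begin{equation}\label{Eper}
E_{l+s_1,m+s_2}=\Phi E_{l,m},\qquad E_{js_1,ks_2}=F_{j,k}.
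\end{equation}

\subsubsection*{The choice of the auxiliary lines}
We claim that the $u_i$ and $u_i'$ can be chosen so that every $E_{l,m}$ is trivial. Let $\nu=\nu(l,m)$ be the number of auxiliary modules present in $E_{l,m}$. Let $E^\circ_{l,m}$ be the bundle obtained by making them standard. It does not depend on the lines.

During stages (1) and (3), the part of $P_l$ over $q^\Z S_1$ agrees with a corner. During stage (2) it is within $N_1/2$ steps of a corner, and $N_1/2$ auxiliary modules are present. The same holds for $P_m'$. Allowing one step at $\infty$, we find that $E^\circ_{l,m}$ is within $\nu+1$ steps of some $F_{j,k}$. Lemma \ref{parity} gives $\delta(E^\circ_{l,m})\leq\nu+1$.

On the other hand, $E_{l,m}$ is joined to $\OO$ by an even number of steps, namely $|l|+|m|$ at finite points and one at $\infty$ if $l+m$ is odd. It is joined to $E^\circ_{l,m}$ by $\nu$ steps. Therefore
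\begin{equation}\label{ind}
\delta(E^\circ_{l,m})\leq\nu,\qquad\delta(E^\circ_{l,m})\equiv\nu\pmod2.
\end{equation}

Now choose the lines one at a time. After each choice, insert the corresponding module at every vertex where it is present. We show that \eqref{ind} persists for the resulting bundles, with $\nu$ the number of modules still to be inserted.

A given line enters at most once at each vertex, through a fixed isometry induced by a power of $\Phi$. Consider a vertex where it enters. If the current value of $\delta$ is positive, it decreases by one provided that the line avoids one hyperplane section of $\Q$. If the current value is zero, then $\nu$ is even and positive, so the new value $1$ is at most $\nu-1$. Countably many hyperplane sections do not cover $\Q$, so one choice works at all vertices. At the end $\nu=0$ everywhere, which proves the claim.

\subsubsection*{The solution}
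Let $g_{l,m}$ be the matrix \eqref{frame} for $E_{l,m}$. It takes $\Lambda^{l+m}$ to $\OO_\infty$, so we may define $w_{l,m}\in\Q$ by
\begin{equation}\label{defw}
g_{l,m}\Lambda^{l+m+1}=\OO_\infty[w_{l,m}].
\end{equation}
The trivial bundle $g_{l,m}E_{l+1,m}$ is standard except at two points. At $\infty$ it is $\OO_\infty[w_{l,m}]$, and at $1/\alpha_l$ it is $\OO_{1/\alpha_l}[v]$ for some $v\in\Q$. If $v$ were orthogonal to $w_{l,m}$, then $xv/(1-\alpha_lx)$ would be a section vanishing at $0$, which is impossible.

Hence $\Gamma=\Gamma_{w_{l,m}}^v(1-\alpha_lx)$ is defined. By \eqref{maps} it takes this bundle to $\OO$, so $g_{l+1,m}=\Gamma g_{l,m}$ by uniqueness. The last relation in \eqref{maps} then gives $w_{l+1,m}=v$. The vertical edges are treated in the same way, and we obtain
\begin{equation}\label{gLM}
g_{l+1,m}=L_{l,m}g_{l,m},\qquad g_{l,m+1}=M_{l,m}g_{l,m}.
\end{equation}
The Lax matrices are thus defined on every edge and compatible on every square. By Lemma \ref{quad}(b), $w$ is a solution of \eqref{dS}.

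Put $T=A_0(0)^{-1}$. Setting $x=0$ in \eqref{refac} shows that $C_k(0)=T^{-1}$ for all $k$. From \eqref{corners}, \eqref{Eper} and the uniqueness in \eqref{frame},
\begin{gather*}
g_{l+s_1,m+s_2}(x)=Tg_{l,m}(qx)A_0(x),\\
g_{0,ks_2}=H_k,\qquad g_{s_1,(k+1)s_2}=TC_kH_{k+1}.
\end{gather*}
Since $\Phi$ preserves each $\Lambda^n$, the first relation and \eqref{defw} give \eqref{per}. The other two, with \eqref{gLM}, show that the products \eqref{prods} are $B_k$ and $C_k$. This completes the proof of Theorem \ref{main}(a).

\subsection{Pairs of rank $r$}

If $(B_k,C_k)$ is regular of rank $r\geq2$, then $(\widehat B_k,\widehat C_k)$ is regular with values in $\mathrm{O}(V)$, where $\dim V=2r$. The poles of $\widehat B_0$ are the poles and the zeros of $B_0$. These are equal in number, so $N_2=2\mu_2$, and similarly $N_1=2\mu_1$. Theorem \ref{main}(b) now follows from (a).

Lax pairs are usually written with polynomial matrices. Suppose that $B_k$ and $C_k$ satisfy \eqref{refac}, are polynomials of degrees $n_2$ and $n_1$ in $x$ with invertible constant and leading coefficients, and have their zeros in $q^{-k}S_2$ and $S_1$. A constant gauge transformation at each $k$ makes $B_k(0)=I$. Choose $\sigma_1,\sigma_2$ in two new $q$-orbits, and divide $C_k$ by $(1-x/\sigma_1)^{n_1}$ and $B_k$ by $(1-q^kx/\sigma_2)^{n_2}$. This preserves \eqref{refac} and gives a regular pair, with
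\[
(s_1,s_2)=(4rn_1,4rn_2).
\]
If $A_0(0)$ is scalar, we may rescale the $C_k$ so that $T=I$. The reduction is then strictly periodic, as in \cite{OKQ}. We note three cases.

For generic parameters, Kawakami's $q$-analogue of the matrix sixth Painlev\'e system \cite{Kaw} has this form after reversing time and removing scalar factors, with $r=2n$ and $n_1=n_2=1$. It is therefore obtained from an $(8n,8n)$-reduction in a quadric of dimension $4n-2$.

Nobukawa's $3\times3$ system \cite{Nob}, whose parameters carry an action of the affine Weyl group of type $E_8^{(1)}$, is cubic with $A(0)=I$. The deformation that moves three of its nine singular points has $(n_1,n_2)=(2,1)$. It is obtained from a strictly periodic $(24,12)$-reduction in a quadric of dimension four.

For $r=2$ we may use the adjoint action on $\mathfrak{sl}_2$ in place of \eqref{hat}, and Theorem \ref{main}(a) then applies with $d=1$. This recovers the $q$-Garnier system as a reduction of the scalar equation \cite{OR}, with longer periods but for every regular trajectory.

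\section{Autonomous reductions}

Theorem \ref{main} includes $q=1$. In that case we can show that the dimension of the quadric cannot be bounded, even if the Lax pair may be recovered by an arbitrary rational formula. Let $W_k\in\Q^{s_1+s_2}$ be the values of a solution at the initial vertices of the edges in \eqref{prods}.

\begin{theorem}\label{nogo}
For every $d$ there is a regular pair with $q=1$ that has the following property. There is no solution of \eqref{dS} and \eqref{per} with $q=1$ in a quadric of dimension $d$, whatever its periods and twist, for which $A_k$ is conjugate by a constant matrix to $R(W_k)$ for all $k$. Here $R$ is any rational map to a finite-dimensional space of rational matrices that is defined at the $W_k$. For $d=1$ the pair may be taken to have rank three.
\end{theorem}

The proof combines the linearization on spectral curves, in the spirit of \cite{Bea}, with two results on abelian varieties. Recall that the gonality of a curve is the least degree of a map from its normalization to $\PP^1$. Pirola \cite{Pir} proved that a very general abelian variety of dimension at least three contains no hyperelliptic curve. Being simple, it then contains no curve of gonality at most two. Voisin \cite[Theorem 0.1]{Voi} proved that, for each $n$, a very general abelian variety of sufficiently large dimension contains no curve of gonality at most $n$.

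Doubling the periods replaces $k$ by $2k$, which does not affect the argument. We therefore take $s_1$ and $s_2$ to be even.

\subsection{The orbits of a reduction}

\begin{lemma}\label{orbit}
For each solution with $q=1$ there are a commutative algebraic group $\Pi$ and an element $\mathcal D\in\Pi$ with the following properties. The group $\Pi$ is an extension, by an affine group, of a product of Jacobians of curves $X_i$ of gonality at most $d+2$, or at most two if $d=1$. On the Zariski closure $\mathcal G$ of the powers of $\mathcal D$ there is a rational map $\rho$ to $\Q^{s_1+s_2}$, defined at each power, with $\rho(\mathcal D^k)=W_k$.
\end{lemma}

\begin{proof}
Define $g_{l,m}$ by \eqref{gLM} and $g_{0,0}=I$, and put $E_{l,m}=g_{l,m}^{-1}\OO$. Let $\mathcal A$ be the product $C_0B_0$ formed from \eqref{prods}, so that $E_{l+s_1,m+s_2}=\mathcal A^{-1}E_{l,m}$. Horizontal steps do not change the modules over $S_2$, and an even number of vertical steps changes nothing elsewhere. So $E_{l,m+s_2}$ equals $\mathcal A^{-1}E_{l,m}$ over $S_2$ and equals $E_{l,m}$ elsewhere.

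The commutative algebra $K=\C(x)[\mathcal A]$ has dimension at most $d+2$ over $\C(x)$. Its elements that locally preserve the finitely many bundles $E_{l,m}$ on the staircase of $W_0$ form a coherent sheaf of algebras on $\PP^1$. The spectrum of this sheaf is a projective curve $X$, possibly reducible or non-reduced, with a finite map $\pi$ to $\PP^1$ of degree at most $d+2$. Let $X_i$ be the normalizations of its reduced components. If $d=1$, then $\mathcal A\in\mathrm{O}(3)$ has an eigenvalue $\pm1$, so each $X_i$ has degree at most two over $\PP^1$.

Each bundle on the staircase is $\pi_*\mathcal E_{l,m}$ for a sheaf $\mathcal E_{l,m}$ on $X$. Let $\mathcal D$ be the line bundle on $X$ generated by $\mathcal A^{-1}$ over $S_2$ and by $1$ elsewhere. Then
\[
\pi_*(\mathcal E_{l,m}\otimes\mathcal D^k)=E_{l,m+ks_2}.
\]
The degree of $\mathcal D$ on each component is zero. Otherwise, for one sign of $k$, the subsheaf of $\mathcal E_{0,0}$ annihilated by the ideal of that reduced component would acquire arbitrarily many sections on twisting by $\mathcal D^k$. But the trivial bundle $E_{0,ks_2}$ has only $d+2$.

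Let $\Pi$ be the group of line bundles on $X$ that have degree zero on each component and are trivialized over the fibre $\pi^{-1}(0)$. A global function on $X$ is an endomorphism of $\OO$, so it vanishes if it vanishes on this fibre. By \cite[\S\S8.1, 9.2]{BLR}, $\Pi$ is then an algebraic group carrying a universal line bundle, and it is an extension of $\prod\operatorname{Jac}X_i$ by an affine group. The generator $1$ over $x=0$ makes $\mathcal D$ an element of $\Pi$.

For $\mathcal N$ in an open subset of $\mathcal G$ containing all powers of $\mathcal D$, the bundles $\pi_*(\mathcal E_{l,m}\otimes\mathcal N)$ are trivial. Their fibres at $0$ are identified with $V$, so they have frames that depend regularly on $\mathcal N$. Comparing the frames at the ends of an edge gives a matrix with at most simple poles at one fixed finite point and at $\infty$, whose coefficients are regular in $\mathcal N$. At $\mathcal N=\mathcal D^k$ this is the Lax matrix on the corresponding edge for $W_k$. By \eqref{LM}, its finite residue has rank one, with image the value of $w$ at the initial vertex. By density the residue has rank at most one throughout, and these images define $\rho$.
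\end{proof}

\subsection{A pair that is not a reduction}

Let $J$ be an abelian variety containing no curve of gonality at most $d+2$. Choose a smooth projective curve $Z$ with a non-constant map to $J$, and a function $x:Z\to\PP^1$ of degree $r$. For $d=1$ we instead take $Z$ to be a very general plane quartic, $J$ its Jacobian and $x$ the projection from a point of $Z$, so that $r=3$. Jacobians of quartics are dense among principally polarized abelian threefolds, so Pirola's theorem applies to $J$.

Summing the images of the points of a divisor gives a homomorphism $\iota:\operatorname{Pic}Z\to J$. Choose $\xi,\xi'\in Z$, not lying over $0$ or $\infty$, such that $\iota(\xi-\xi')$ has infinite order, and put $S_2=\{x(\xi),x(\xi')\}$. Choose a rational function $y$ on $Z$ with a simple zero at $\xi$, a simple pole at $\xi'$, and no other zeros or poles over $S_2\cup\{0,\infty\}$. Since its zero at $\xi$ is simple and is the only one in that fibre, $y$ generates $\C(Z)$ over $\C(x)$. Let $S_1$ be the set of values of $x$ at the remaining zeros and poles of $y$.

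Take a very general line bundle $\mathcal L$ of degree $\operatorname{genus}(Z)+r-1$, and put $\mathcal L_k=\mathcal L(k\xi-k\xi')$. Each $\mathcal L_k\otimes x^*\OO_{\PP^1}(-1)$ lies off the theta divisor, so each $x_*\mathcal L_k$ is trivial. Identify the rational sections of $\mathcal L$ with $\C(x)^r$ by a frame of $x_*\mathcal L$. Let $H_k$ trivialize $x_*\mathcal L_k$, with $H_k(0)=I$, and set
\[
B_k=H_{k+1}H_k^{-1},\qquad C_k=H_k\,y\,H_{k+1}^{-1},\qquad A_k=H_k\,y\,H_k^{-1}.
\]
These satisfy \eqref{refac} with $q=1$. The bundles $\mathcal L_{k+1}$ and $\mathcal L_k$ agree away from $S_2$, while $y\mathcal L_{k+1}$ and $\mathcal L_k$ agree away from $S_1$. So this is a regular pair. Evaluation of sections is a left eigenvector of $A_k$ with eigenvalue $y$. It defines a map $Z\to\PP^{r-1}$ under which the hyperplane bundle pulls back to $\mathcal L_k$.

Suppose that $A_k$ is conjugate to $R(W_k)$ for all $k$, and apply Lemma \ref{orbit}. Let $\mathcal G^0$ be the identity component of $\mathcal G$. By density, the matrices $R\circ\rho$ all have the characteristic polynomial of $A_0$, of which $y$ is a simple root. The corresponding left eigenvector is a rational map from $Z\times\mathcal G^0$ to $\PP^{r-1}$. Its indeterminacy has codimension at least two, so it is regular on $Z\times U$ for a dense open set $U\subset\mathcal G^0$.

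Pulling back the hyperplane bundle and applying $\iota$, we obtain a morphism $U\to J$ that sends $\mathcal D^k$ to $\iota(\mathcal L_k)$. It is non-constant, since $\mathcal D^k\in U$ for infinitely many $k$ and the points $\iota(\mathcal L_k)$ are distinct.

A rational map from a connected algebraic group to an abelian variety is a translate of a homomorphism, and this homomorphism is trivial on connected affine subgroups \cite[\S3]{Mil}. A non-zero multiple of our homomorphism therefore factors through the image of $\mathcal G^0$ in $\prod\operatorname{Jac}X_i$. By Poincar\'e's reducibility theorem, a further multiple extends to the whole product. Hence some $X_i$ maps non-trivially to $J$. The gonality of the image is at most that of $X_i$, which contradicts the choice of $J$ and proves Theorem \ref{nogo}.

\section{Conclusion}

We have shown that the staircase method, applied to dSKdV in a quadric, produces every orthogonal regular pair, and hence every regular pair of any rank. The periods in Theorem \ref{main} are at most twice the least possible, since each edge contributes one to the degree. The extra edges are not needed for very general pairs with simple zeros and poles. In the autonomous case the passage from the scalar equation to quadrics of unbounded dimension cannot be avoided.

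Our construction does not cover irregular singularities at $0$ or $\infty$, deformations that change the ratios of the exponents there, or additive and elliptic linear problems. We have proved the obstruction only for $q=1$, and we do not know whether $2r-2$ is the least sufficient dimension for $r\geq3$.

\end{document}
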